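\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\vk}{\varkappa}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title{Lavrentiev's Gap and Lusin Approximation in Energy\\
under a Two-Point Balance Condition}
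\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exclude the Lavrentiev gap between Sobolev and Lipschitz functions for scalar
Dirichlet problems with energy $\int_\Omega f(x,u,\nabla u)\dd x$, under a balance
condition that compares the Lagrangian at two points only. Borowski, Bousquet,
Chlebicka, Lledos and Miasojedow excluded the gap by comparing $f$ with the greatest
convex minorant of its infimum over small balls, and asked whether the infimum itself
would suffice. We show that it does, with no isotropy or doubling assumption.
Our theorem requires neither convexity in the gradient nor continuity in $u$, and
the Lipschitz approximations coincide with $u$ outside sets of arbitrarily small
measure and energy. When $f$ does not depend on $u$, a still weaker condition is
enough. It extends the optimal super-dimensional range of H\"ast\"o and Ok to
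anisotropic and non-doubling energies. An example shows that this range is not
available for $u$-dependent Lagrangians. The main tool is a nonlinear commutator
estimate obtained from the finiteness principle for Lipschitz selections.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\Omega\subset\rn$, $N\ge1$, be a bounded Lipschitz open set, let
$\vp:\rn\to\R$ be Lipschitz, and let $1\le p<\infty$. These data are fixed
throughout. For a non-negative Lagrangian $f$ we consider
\[
E_\Omega(u)=\int_\Omega f(x,u,\nabla u)\dd x,
\qquad u\in W^{1,p}_\vp(\Omega):=\vp+W^{1,p}_0(\Omega).
\]
We ask whether a function of finite energy can be approximated, in norm and in
energy, by elements of $W^{1,\infty}_\vp(\Omega)$, the set of Lipschitz functions
equal to $\vp$ on $\partial\Omega$. When it cannot, one speaks of a Lavrentiev gap.

Gaps were found in dimension one by Lavrentiev~\cite{Lav} and Mani\`a~\cite{Man},
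and for Lagrangians $f(x,\xi)$ in higher dimensions by Zhikov~\cite{Zh};
see also~\cite{BDS}. For autonomous Lagrangians they were excluded by Alberti and
Serra Cassano~\cite{ASC} when $N=1$, and by Bousquet~\cite{Bou} in every dimension
when $f$ is continuous and convex in the gradient.

Our starting point is the theorem of Borowski, Bousquet, Chlebicka, Lledos and
Miasojedow \cite[Theorem~3]{BBCLM}. Write
$f_B^-(t,\xi)=\essinf_{y\in B\cap\Omega}f(y,t,\xi)$, and let $^{**}$ denote the
greatest convex minorant in $\xi$. Their hypothesis $(H^{\rm conv})$ is that for all
$k_1,k_2>0$ there is $C>0$ such that, for a.e.\ $x\in\Omega$ and all $|t|<k_1$,
$\xi\in\rn$, $\ve>0$, the function $g=(f^-_{B(x,\ve)}(t,\cdot))^{**}$ satisfies
\begin{equation}\label{eq:old}
g(\xi)+|\xi|^{\max(p,N)}\le k_2\ve^{-N}
\quad\Longrightarrow\quad f(x,t,\xi)\le C\big(g(\xi)+1\big).
\end{equation}
They prove that there is no gap if $f$ is a Carath\'eodory function, convex in $\xi$,
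that satisfies $(H^{\rm conv})$ and, when $N>1$,
\begin{equation}\label{eq:origin}
f(x,t,0)\le a(x)|t|^{p^*/\vartheta'}\quad\text{for large }|t|,
\qquad\text{with } a\in L^\vartheta(\Omega),\ 1\le\vartheta\le\infty.
\end{equation}
Here $p^*$ is the Sobolev exponent, or any finite exponent $\ge N$ when $p\ge N$.

Let us call $(H^-)$ the weaker condition obtained by taking
$g=f^-_{B(x,\ve)}(t,\cdot)$ in~\eqref{eq:old}. The introduction of~\cite{BBCLM} asks
whether $(H^-)$ suffices. This is confirmed there for isotropic and orthotropic
Lagrangians, by showing that $(H^{\rm conv})$ then holds. A result of
H\"ast\"o~\cite{Has} is used in the same way for doubling Lagrangians, provided the
term $|\xi|^{\max(p,N)}$ is deleted, which strengthens the hypothesis. In general
this route is closed, because $(H^-)$ does not imply $(H^{\rm conv})$
\cite[Example~B.1]{BBCLM}.

Two later developments are close to our subject. Bertin and Huguet~\cite{BH} combine
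\cite{Bou,BBCLM} with relaxation to treat non-convex Lagrangians that are continuous
in $t$; see also~\cite{BT} for $f=f(\xi)$. They approximate the convexified energy.
They also obtain strong approximation of $E_\Omega(u)$ itself under further
assumptions, for instance when $E_\Omega(u)$ equals the convexified energy of $u$.
H\"ast\"o and Ok~\cite{HO} treat isotropic doubling Lagrangians $f(x,|\xi|)$ with
$p>N$. They show that the balance is only needed for
$|\xi|\lesssim\ve^{-(N-1)/(p-1)}$, instead of $|\xi|\lesssim\ve^{-N/p}$.

\medskip
\noindent\textbf{Main results.}
Let $\cE$ be the set of those $u\in W^{1,p}_\vp(\Omega)$ with $E_\Omega(u)<\infty$ and
\begin{equation}\label{eq:tail}
\liminf_{t\to+\infty}\int_{\{u>t\}}f(x,t,0)\dd x
=\liminf_{t\to+\infty}\int_{\{u<-t\}}f(x,-t,0)\dd x=0 .
\end{equation}
Condition~\eqref{eq:tail} is automatic if $u$ is bounded. It is also automatic
under~\eqref{eq:origin}, since $a|u|^{p^*/\vartheta'}$ is then integrable.
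We say that $u\in\cE$ is \emph{Lusin approximable} if there are
$u_n\in W^{1,\infty}_\vp(\Omega)$ such that
\begin{equation}\label{eq:lusin}
\lim_{n\to\infty}\int_{\{u_n\ne u\}}
\big(1+|\nabla u_n|^p+f(x,u_n,\nabla u_n)\big)\dd x=0 .
\end{equation}
This is more than the absence of a gap. Indeed, $\nabla u_n=\nabla u$ a.e.\ on
$\{u_n=u\}$, so \eqref{eq:lusin} and the Poincar\'e inequality give
\[
|\{u_n\neq u\}|\to0,\qquad u_n\to u\ \text{ in }W^{1,p}(\Omega),\qquad
E_\Omega(u_n)\to E_\Omega(u).
\]
For $f=|\xi|^p$, property~\eqref{eq:lusin} is the classical Lipschitz truncation,
see \cite[Section~6.6]{EG}.

We begin with two special cases of the main theorem. The first answers the question
of~\cite{BBCLM} and contains \cite[Theorem~3]{BBCLM}.

\begin{theorem}\label{th:convex}
Let $f:\Omega\times\R\times\rn\to[0,\infty)$ be a Carath\'eodory function, convex in
the last variable, that satisfies $(H^-)$. Then every $u\in\cE$ is Lusin approximable.
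\end{theorem}

In the remaining statements, convexity and continuity are replaced by the assumption
\begin{equation}\label{S}\tag{$S$}
\begin{gathered}
f:\Omega\times\R\times\rn\to[0,\infty)\text{ is Borel, bounded on bounded sets,}\\
\text{and upper semicontinuous in the last variable.}
\end{gathered}
\end{equation}

\begin{theorem}\label{th:auto}
If $f=f(t,\xi)$ satisfies~\eqref{S}, then every $u\in\cE$ is Lusin approximable.
\end{theorem}

To state the general result, put
\[
G(x,t,\xi):=1+|\xi|^p+f(x,t,\xi),\qquad F(x,t,\cdot):=\big(G(x,t,\cdot)\big)^{**}.
\]
The convexification is taken at a single point $(x,t)$, so $F=G$ when $f$ is convex
in $\xi$. Our balance condition requires a null set $Z\subset\Omega$ and constants
$C_k\ge1$, $k\ge1$, such that for all distinct $x,y\in\Omega\setminus Z$, all
$|t|\le k$ and all $\xi\in\rn$,
\begin{equation}\label{H}\tag{$H$}
|\xi|\le\frac{k}{|x-y|}\ \text{ and }\ F(y,t,\xi)\le\frac{k}{|x-y|^N}
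\quad\Longrightarrow\quad F(x,t,\xi)\le C_kF(y,t,\xi).
\end{equation}

\begin{theorem}\label{th:main}
If $f$ satisfies \eqref{S} and \eqref{H}, then every $u\in\cE$ is Lusin approximable.
\end{theorem}

When $f$ does not depend on $t$, less is needed. We require $Z$ and $(C_k)$ such that
for all distinct $x,y\in\Omega\setminus Z$ and all $\xi,\zeta\in\rn$,
\begin{equation}\label{Hs}\tag{$H^\sharp$}
|\xi|,\,|\zeta|\le\frac{k}{|x-y|}\ \text{ and }\
F(y,\xi),\,F(y,\zeta)\le\frac{k|\zeta|}{|x-y|^{N-1}}
\quad\Longrightarrow\quad F(x,\xi)\le C_kF(y,\xi).
\end{equation}

\begin{theorem}\label{th:sharp}
If $f=f(x,\xi)$ satisfies \eqref{S} and \eqref{Hs}, then every
$u\in W^{1,p}_\vp(\Omega)$ of finite energy is Lusin approximable.
\end{theorem}

We add a few comments.
\begin{enumerate}
\item A Carath\'eodory function satisfying $(H^{\rm conv})$ satisfies \eqref{H},
whether or not it is convex (Proposition~\ref{prop:compare}). So convexity can simply
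be deleted from \cite[Theorem~3]{BBCLM}.

\item The premise of~\eqref{Hs} gives $F(y,\xi)\le k^2|x-y|^{-N}$, so \eqref{H}
implies \eqref{Hs}. For $p>1$ it also gives
$|\xi|^p,|\zeta|^p\le k|\zeta||x-y|^{1-N}$, and therefore
\begin{equation}\label{eq:range}
|\xi|\le k^{1/(p-1)}|x-y|^{-(N-1)/(p-1)} .
\end{equation}
Thus Theorem~\ref{th:sharp} reaches the range of~\cite{HO} without isotropy or
doubling. Example~\ref{ex:mania} shows that it does not extend to $t$-dependent
Lagrangians.

\item Condition~\eqref{eq:tail} is used only to truncate $u$. If $u$ is known for some
other reason to be a limit, in norm and in energy, of bounded elements of
$W^{1,p}_\vp(\Omega)$, a diagonal argument still excludes the gap at $u$. That
question is studied in~\cite{BMT1,BMT2}.

\item Some features of the cited works are not covered here: the Lagrangians
of~\cite{BH,BT} need not be upper semicontinuous in $\xi$, and \cite{HO} allows more
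general domains and boundary data.
\end{enumerate}

\noindent\textbf{Methods.}
As in~\cite{Bou,BBCLM}, we mollify the indicator function of the hypograph of $u$ in
the variable $x$, add a small decreasing function of $t$, and take level sets. The
choice of that decreasing function comes from~\cite{BBCLM}. The analysis of the
construction differs in two respects.

First, Jensen's inequality for $(f_B^-)^{**}$ is no longer of use. We take an affine
function supporting $F(x,t,\cdot)$ and continue its slope to a \emph{Lipschitz} vector
field $b$, so that $b(y)$ is the slope of an affine minorant of a multiple of
$F(y,t,\cdot)$. Condition~\eqref{H} produces such a continuation on finite sets, with
a loss that depends on their cardinality. The finiteness principle of Fefferman and
Shvartsman~\cite{FS} shows that only sets of $2^N$ points matter. The error caused by
the variation of $b$ is then controlled by an integration by parts. This last step is
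the commutator argument of Friedrichs~\cite{Fr}, which is used in~\cite{FSS} for
functionals built on a given family of Lipschitz vector fields.

Second, we do not prove convergence of the energies of the mollified functions. We use
a low and a high level set as \emph{barriers}, and confine between them an arbitrary
Lipschitz function that agrees with $u$ outside a small set. The barriers are active
only on a set of small energy, and they also preserve the boundary condition. Since
the resulting function equals $u$ on most of $\Omega$, continuity of $f$ plays no role.

The passage from $F$ to $G$ is a relaxation, as in~\cite{ET,BH,BT}, but performed only
on the small exceptional set. For Theorem~\ref{th:sharp} we also flatten $u$ on a small
set of levels. This device is used for the same purpose by H\"ast\"o and Ok~\cite{HO},
who trace it to Giacomini and Trebeschi.

\medskip
\noindent\textbf{Organization of the paper.}
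Section~\ref{sec:examples} contains examples and Section~\ref{sec:prelim} the tools we
quote. Section~\ref{sec:compare} compares the balance conditions.
Section~\ref{sec:selection} constructs the field $b$, and Section~\ref{sec:jensen}
derives the substitute for Jensen's inequality. The barriers are built in
Section~\ref{sec:barriers}, and the theorems are proved in Section~\ref{sec:proofs}.
The relaxation lemma and two computations are in the Appendix.

\section{Functionals old and new}\label{sec:examples}

\begin{example}[Degenerate matrix weights]\label{ex:matrix}
Let $q\ge p$ and
\[
f(x,t,\xi)=|\xi|^p+|\mathsf A(x,t)\xi|^q,
\]
where $\mathsf A$ is a bounded Borel matrix field with
$|\mathsf A(x,t)-\mathsf A(y,t)|\le C|x-y|^\gamma$ for some $\gamma\in(0,1]$. Then
$f(x,t,\xi)\le C(f(y,t,\xi)+|x-y|^{\gamma q}|\xi|^q)$. The premise of~\eqref{H}
implies $|\xi|\le k|x-y|^{-\min(1,N/p)}$. Hence Theorem~\ref{th:main} applies when
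\[
q-p\le\gamma q\max(1,p/N).
\]
For $p\le N$ this reads $q(1-\gamma)\le p$. In contrast, if $p(1+\gamma)\le N$, then
$(H^{\rm conv})$ can fail for every $q>p(1+\gamma)$, see Example~\ref{ex:fail}. For
$N=3$, $p=2$ and $\gamma=1/2$, the range grows from $q\le3$ to $q\le4$.

If $\mathsf A=\mathsf A(x)$ and $N\ge2$, then by~\eqref{eq:range}
Theorem~\ref{th:sharp} applies when $q-p\le\gamma q\max(1,\frac{p-1}{N-1})$. The choice
$\mathsf A=a^{1/q}\,\mathrm{Id}$, with $0\le a\in C^{0,\alpha}$ and $\gamma=\alpha/q$,
gives the double phase range $q\le p+\alpha\max(1,\frac{p-1}{N-1})$. This range cannot
be enlarged~\cite{BDS}.
\end{example}

\begin{example}[Rough dependence on $u$]
Theorem~\ref{th:auto} covers $|\xi|^{r(t)}$ for every bounded Borel function $r\ge1$,
and $\one_B(t)e^{|\xi|}\sin^2\xi_1$ for every Borel set $B\subset\R$. The Lagrangian
$(\xi-\frac1{2t})^2$ of Cerf and Mariconda, recalled in \cite[Example~2.3]{BBCLM}, is
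discontinuous in $t$ and does have a gap. What it lacks is local boundedness.
\end{example}

\begin{example}[Double phase with a $u$-dependent weight]
Let $f=|\xi|^p+a(x,t)|\xi|^q$, where $a\ge0$ is bounded and continuous and
$a(x,t)\le C(a(y,t)+|x-y|^\vk)$. Let $q\ge p>N\ge2$. There is no gap for
$q\le p+\vk p/N$ by~\cite{BBCLM}. If $a=a(x)$, there is none for
$q\le p+\vk\frac{p-1}{N-1}$, by Theorem~\ref{th:sharp}, or by~\cite{HO} for H\"older
weights. Example~\ref{ex:mania} exhibits a gap for every $q>p+\vk p/N$. So the
dependence on $u$ really lowers the threshold.
\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

We fix an even function $\vr\in C_c^\infty(\rn)$ with integral $1$, positive on the
open unit ball and zero elsewhere. We set $\vr_\ve=\ve^{-N}\vr(\cdot/\ve)$ and
\[
D:=N+\int_{\rn}|z|\,|\nabla\vr(z)|\dd z .
\]
We use freely that the gradients of two Sobolev functions agree a.e.\ where the
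functions agree, and that $\nabla u=0$ a.e.\ on $u^{-1}(S)$ when $S\subset\R$ is null.

Assume~\eqref{S}. Since $1+|\xi|^p$ is convex, we have $\max(1,|\xi|)\le F\le G$.
Convexity also gives
\begin{equation}\label{eq:scale}
F(x,t,s\xi)\le sF(x,t,\xi)+F(x,t,0),\qquad 0\le s\le1 .
\end{equation}
Let $Y=(0,1)^N$. For a locally bounded Borel function $g:\rn\to[0,\infty)$,
Dacorogna's formula in the scalar case \cite[Chapter~6]{Dac} states that $g^{**}(\xi)$
is the infimum of $\int_Yg(\xi+\nabla\psi)$ over $\psi\in W^{1,\infty}_0(Y)$. Fix a
sequence $(\psi_i)$ that is dense in $C^1_c(Y)$ for the $C^1$ norm. Every such
$\nabla\psi$ is a bounded a.e.\ limit of gradients $\nabla\psi_i$. Upper semicontinuity
and Fatou's lemma therefore give
\begin{equation}\label{eq:dac}
F=\inf_iG_i,\qquad G_i(x,t,\xi):=\int_YG(x,t,\xi+\nabla\psi_i(z))\dd z .
\end{equation}
In particular $F$ is Borel.

Finally, for $u\in W^{1,p}_\vp(\Omega)$ and $\iota>0$ there is a Lipschitz function
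$w$ on $\rn$ such that
\begin{equation}\label{eq:w}
w=\vp\ \text{ on }\partial\Omega,\qquad|\{x\in\Omega:w(x)\ne u(x)\}|<\iota .
\end{equation}
Indeed, take a Lipschitz $w_0$ with $|\{w_0\ne u\}|<\iota/2$ \cite[Section~6.6]{EG},
and put $w=\vp+\chi(w_0-\vp)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on most
of $\Omega$. No bound on $\Lip w$ will be needed.

\subsection{Measures on level sets}

Let $u\in W^{1,1}_{\rm loc}(\rn)$ be bounded, precisely represented, and constant
outside a bounded set. Fix a Borel representative of $\nabla u$. Let $\sigma_t$ be the
restriction of $|\nabla u|^{-1}\mathscr H^{N-1}$ to $\{u=t,\ \nabla u\ne0\}$. The coarea
formula~\cite{MSZ} says that for every Borel function $g\ge0$,
\begin{equation}\label{eq:coarea}
\int_\R\int g(y,t)\dd\sigma_t(y)\dd t=\int_{\{\nabla u\ne0\}}g(y,u(y))\dd y .
\end{equation}

\begin{lemma}\label{lem:GG}
For a.e.\ $t$ we have $\int(1+|\nabla u|)\dd\sigma_t<\infty$ and, for all compactly
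supported Lipschitz maps $\Phi:\rn\to\rn$,
\begin{equation}\label{eq:GG}
\int\Phi\cdot\nabla u\dd\sigma_t=-\int_{\{u>t\}}\dive\Phi\dd y .
\end{equation}
In particular $|\nabla u|\sigma_t$ is the perimeter measure of $\{u>t\}$.
\end{lemma}

\begin{proof}
Finiteness follows from~\eqref{eq:coarea}. Let $\Phi\in C^1_c(\rn;\rn)$,
$\beta\in C_c(\R)$ and $\Theta(s)=\int_{-\infty}^s\beta$. Then
\[
\int_\R\beta(t)\int\Phi\cdot\nabla u\dd\sigma_t\dd t
=\int\Phi\cdot\nabla(\Theta\circ u)\dd y
=-\int_\R\beta(t)\int_{\{u>t\}}\dive\Phi\dd y\dd t .
\]
So for a.e.\ $t$, \eqref{eq:GG} holds for a countable dense family of $\Phi\in C^1_c$,
and hence for all of them. Mollification extends it to Lipschitz $\Phi$.
\end{proof}

\subsection{Lipschitz selections}

We use the following special case of \cite[Theorem~1.2]{FS}.

\begin{proposition}[Fefferman--Shvartsman]\label{prop:FS}
There is a constant $\gamma_N$ with the following property. Let $X$ be a metric space,
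let $\lambda>0$, and let $\Gamma(y)\subset\rn$ be non-empty, compact and convex for
each $y\in X$. Suppose that on every subset of $X$ with at most $2^N$ points, $\Gamma$
has a $\lambda$-Lipschitz selection. Then $\Gamma$ has a $\gamma_N\lambda$-Lipschitz
selection on $X$.
\end{proposition}

\section{Comparison of the balance conditions}\label{sec:compare}

\begin{proposition}\label{prop:compare}
Let $f\ge0$ be a Carath\'eodory function. Suppose that either $f$ is convex in $\xi$
and satisfies $(H^-)$, or $f$ satisfies $(H^{\rm conv})$. Then, after a modification
for $x$ in a null set, $f$ satisfies \eqref{S} and \eqref{H}.
\end{proposition}

\begin{proof}
By the Scorza--Dragoni theorem, almost all of $\Omega$ is covered by countably many
compact sets $K_j$ such that $f$ is continuous on $K_j\times\R\times\rn$. Choose a Borel
null set $Z$ such that every $y\in\Omega\setminus Z$ is a density point of some $K_j$,
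and such that \eqref{eq:old} holds outside $Z$ for all integers $k_1,k_2$. Then
\begin{equation}\label{eq:essinf}
f_B^-(t,\xi)\le f(y,t,\xi)\qquad
\text{for all open balls $B$, all $y\in B\cap\Omega\setminus Z$ and all }(t,\xi).
\end{equation}
Set $f=0$ for $x\in Z$, so that $f$ is Borel. Using \eqref{eq:essinf} with one fixed $y$
and \eqref{eq:old} with $\ve=2\diam\Omega$, we see that $f$ is bounded on bounded sets.

Now let $x,y,t,\xi$ satisfy the premise of~\eqref{H}, and let $\ve=2|x-y|$. Let $g$ be
the function in~\eqref{eq:old}. We have $1+|\cdot|^p+g\le G(y,t,\cdot)$
by~\eqref{eq:essinf}, and in each of the two cases one side of this inequality is
convex. Hence $1+|\cdot|^p+g\le F(y,t,\cdot)$. It follows that
\[
g(\xi)+|\xi|^{\max(p,N)}\le F(y,t,\xi)+|\xi|^N\le2^N(k+k^N)\ve^{-N}.
\]
Then \eqref{eq:old} gives
$F(x,t,\xi)\le1+|\xi|^p+C(g(\xi)+1)\le(C+1)F(y,t,\xi)$.
\end{proof}

\section{Lipschitz continuation of affine minorants}\label{sec:selection}

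Let $X\subset\rn$ and let $F_y:\rn\to[0,\infty)$, $y\in X$, be convex functions. We
call this family \emph{balanced at level $L\ge1$}, with constants $C'_k\ge1$, if for
all $k\ge1$, $y,z\in X$ and $\xi\in\rn$,
\begin{equation}\label{eq:balanced}
|\xi|\,|y-z|\le k\ \text{ and }\ F_z(\xi)\le kL
\quad\Longrightarrow\quad F_y(\xi)\le C'_kF_z(\xi).
\end{equation}

\begin{proposition}\label{prop:selection}
Let $(F_y)_{y\in X}$ be balanced at level $L$, and suppose that $F_y(0)\le K$ on $X$,
where $K\ge1$. For every $\eta\in(0,1]$ there is $A>0$, depending only on $N$, $K$,
$\eta$ and $(C'_k)$, with the following property. If $x\in X$, $b_0\in\rn$ and $c\ge0$
satisfy $b_0\cdot\xi\le c+F_x(\xi)$ for all $\xi$, then there is $b:\rn\to\rn$ such that
$b(x)=b_0$, $\Lip b\le\eta c+A$, and
\begin{equation}\label{eq:minorant}
b(y)\cdot\xi\le c+\Big(\frac{\eta c}{L}+A\Big)F_y(\xi)
\qquad\text{for all }y\in X,\ \xi\in\rn .
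\end{equation}
\end{proposition}

The large constant $A$ never multiplies $c$. This is why no doubling condition will be
needed.

\begin{proof}
Let $n=2^N$ and $\kappa=\max(2K,2/\eta,n\gamma_N/\eta)$. Define
$k_0\ge\dots\ge k_n$ and $A_0\le\dots\le A_n$ by
\[
k_n=\kappa,\qquad k_{j-1}=C'_{k_j}k_j,\qquad A_0=1,\qquad A_j=C'_{k_j}A_{j-1}.
\]
For $y\in X$ let
\[
\Gamma_j(y):=\{\beta\in\rn:\ \beta\cdot\xi\le c+A_jF_y(\xi)
\text{ whenever }F_y(\xi)\le k_jL\}.
\]
These sets are closed and convex, contain $0$, and increase with $j$. They are bounded,
because $\{F_y\le k_jL\}$ is a neighbourhood of $0$. Also $b_0\in\Gamma_0(x)$. Put
$\lambda=(c+A_nK)/\kappa$.

\smallskip\noindent\textbf{Step 1. Two points.}
Let $1\le j\le n$, let $y\ne z$ in $X$, and let $\beta\in\Gamma_{j-1}(y)$. We claim that
some $\beta'\in\Gamma_j(z)$ satisfies $|\beta'-\beta|\le\lambda|y-z|$.

Define $g(\xi)=c+A_jF_z(\xi)-\beta\cdot\xi$ if $F_z(\xi)\le k_jL$, and $g(\xi)=+\infty$
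otherwise. This function is convex, lower semicontinuous, and finite near $0$. Let
$r=\kappa/|y-z|$. If $|\xi|\le r$ and $F_z(\xi)\le k_jL$, then \eqref{eq:balanced} gives
$F_y(\xi)\le C'_{k_j}F_z(\xi)\le k_{j-1}L$, and so $\beta\cdot\xi\le c+A_jF_z(\xi)$. Thus
$g\ge0$ on $\overline B(0,r)$.

Let $\xi_*$ minimize $g$ on this ball. By the sum rule for subdifferentials there is
$\zeta\in\partial g(\xi_*)$ with $\zeta\cdot(\xi-\xi_*)\ge0$ on the ball, that is,
$\zeta\cdot\xi_*=-r|\zeta|$. Consequently
\[
g(\xi)\ge g(\xi_*)+\zeta\cdot(\xi-\xi_*)\ge\zeta\cdot\xi+r|\zeta|
\qquad\text{for all }\xi\in\rn .
\]
This shows that $\beta':=\beta+\zeta\in\Gamma_j(z)$. Taking $\xi=0$ gives
$r|\zeta|\le c+A_nK$, which proves the claim.

\smallskip\noindent\textbf{Step 2. Finite sets.}
Let $S\subset X$ contain $x$ and have at most $n+1$ points. Take a spanning tree of $S$
of minimal total length, rooted at $x$. Start from $b_0$ and apply Step~1 along the
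edges. A vertex $y$ of depth $j\le n$ receives a vector in
$\Gamma_j(y)\subset\Gamma_n(y)$.

The path in the tree between two vertices $y,z$ has at most $n$ edges. None of them is
longer than $|y-z|$, for otherwise exchanging it for $\{y,z\}$ would shorten the tree.
So the selection just constructed is $n\lambda$-Lipschitz.

\smallskip\noindent\textbf{Step 3. Conclusion.}
Let $\Gamma(x)=\{b_0\}$ and $\Gamma(y)=\Gamma_n(y)$ for $y\ne x$. By Step~2 and
Proposition~\ref{prop:FS}, $\Gamma$ has a selection $b$ on $X$ with
$\Lip b\le\gamma_Nn\lambda\le\eta c+A_nK$. Kirszbraun's theorem extends $b$ to $\rn$
with the same constant. Set $A=2A_nK$.

If $F_y(\xi)\le\kappa L$, then \eqref{eq:minorant} follows from $b(y)\in\Gamma_n(y)$.
Otherwise choose $s\in(0,1)$ with $F_y(s\xi)=\kappa L$. By convexity
$\kappa L\le sF_y(\xi)+K$, so $1/s\le2F_y(\xi)/(\kappa L)$. Hence
\[
b(y)\cdot\xi\le\frac{c+A_n\kappa L}{s}\le\Big(\frac{2c}{\kappa L}+2A_n\Big)F_y(\xi),
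\]
and \eqref{eq:minorant} holds again.
\end{proof}

\section{A Jensen inequality on level sets}\label{sec:jensen}

\subsection{The reduced setting}\label{ssec:reduced}

In this section and the next, $f$ satisfies~\eqref{S} and
$u\in W^{1,p}_\vp(\Omega)\cap L^\infty(\Omega)$. We may assume that $\vp$ has compact
support.

Let $d=\dist(\cdot,\Omega)$. Since $\Omega$ is Lipschitz, there are $c_0,\ve_0\in(0,1)$
such that, for $x\in\partial\Omega$ and $\ve<\ve_0$, the ball $B(x,\ve/2)$ contains a
ball of radius $c_0\ve$ on which $d\ge c_0\ve$. We extend $u$ by
\begin{equation}\label{eq:extension}
u:=\vp+c_0^{-1}(\Lip\vp)\min(d,1)\qquad\text{outside }\Omega .
\end{equation}
Then $u\ge\vp(x)$ on the smaller ball. Hence, for some $c_1>0$,
\begin{equation}\label{eq:boundary}
\int_{\{u\ge\vp(x)\}}\vr_\ve(x-y)\dd y\ge c_1
\qquad\text{for }x\in\partial\Omega,\ \ve<\ve_0 .
\end{equation}
The Lagrangian is not extended. Fix $M,R\ge1$ such that $|u|,|\vp|\le M$ on $\rn$ and
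$|\nabla u|\le R$ a.e.\ outside $\Omega$. Let
\[
K:=\sup\{F(y,t,\xi):\ y\in\Omega,\ |t|\le M,\ |\xi|\le4R\}.
\]
We decrease $\ve_0$ so that $\ve_0R\le1/4$.

Given $\theta\in[1/2,1]$, define
\[
h(y):=F\big(y,u(y),\nabla u(y)/\theta\big)\quad(y\in\Omega),\qquad
e(t):=\int_\Omega h\dd\sigma_t .
\]
We assume that one of the following holds.
\begin{itemize}
\item[(I)] Condition \eqref{H} is satisfied, $\theta=1$, and $h\in L^1(\Omega)$.
\item[(II)] $f=f(x,\xi)$ satisfies \eqref{Hs}, $\theta<1$, and $e\in L^\infty(\R)$.
\end{itemize}
In both cases $h\ge|\nabla u|$. Also
$\int_{\Omega\cap\{\nabla u\ne0\}}h=\int_{-M}^Me<\infty$ by~\eqref{eq:coarea}. Our aim
in this setting is the following statement, proved in Section~\ref{ssec:clamp}.

\begin{proposition}\label{prop:reduced}
Assume {\rm(I)} or {\rm(II)}. There are uniformly bounded functions
$u_n\in W^{1,\infty}_\vp(\Omega)$ such that
$\int_{\{u_n\ne u\}}F(x,u_n,\nabla u_n)\dd x\to0$.
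\end{proposition}

\subsection{The commutator estimate}

We set
\begin{gather*}
v_\ve(x,t):=\int_{\{u>t\}}\vr_\ve(x-y)\dd y,\qquad
m_\ve(x,t):=\int_{\rn}\vr_\ve(x-y)\dd\sigma_t(y),\\
h_\ve(x,t):=\int_\Omega\vr_\ve(x-y)h(y)\dd\sigma_t(y).
\end{gather*}
Call $t\in[-M,M]$ \emph{regular} if Lemma~\ref{lem:GG} holds at $t$, $e(t)$ is finite
(and at most $\|e\|_\infty$ in case~(II)), $\sigma_t(Z)=0$, and $|\nabla u|\le R$
$\sigma_t$-a.e.\ outside $\Omega$. By~\eqref{eq:coarea}, almost every $t\in[-M,M]$ is
regular. The function $v_\ve(\cdot,t)$ is smooth, with
$|\nabla_xv_\ve|\le\|\nabla\vr\|_{L^1}/\ve$. For regular $t$, \eqref{eq:GG} gives
\begin{equation}\label{eq:gradv}
\nabla_xv_\ve(x,t)=\int\vr_\ve(x-y)\nabla u(y)\dd\sigma_t(y).
\end{equation}

\begin{proposition}\label{prop:jensen}
For every $\delta\in(0,1/2)$ there is $\mathsf C_\delta>0$ with the following property.
Let $\ve<\ve_0$, let $t$ be regular, and let $x\in\Omega\setminus Z$ satisfy
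$\delta\le v_\ve(x,t)\le1-\delta$. Let
\[
T\ge m_\ve(x,t)+\delta(1+e(t)),\qquad\bar\xi:=\nabla_xv_\ve(x,t)/T .
\]
If $|\bar\xi|>R+1$, then $T\,F(x,t,\bar\xi)\le\mathsf C_\delta\,h_\ve(x,t)$.
\end{proposition}

\begin{proof}
We omit the argument $(x,t)$. All constants below are independent of $\ve,x,t,T$.
By~\eqref{eq:gradv}, $(R+1)T<|\nabla_xv_\ve|\le h_\ve+Rm_\ve\le h_\ve+RT$. So
$T\le h_\ve$, and it is enough to show that
\begin{equation}\label{eq:goal}
T\,F(x,t,\bar\xi)\le C(h_\ve+T).
\end{equation}
Let $X=(B(x,\ve)\cap\Omega)\setminus Z$ and $F_y=F(y,t,\cdot)$. In Steps~1 and~2 we
either obtain \eqref{eq:goal} directly, or find $L\ge1$ and a constant $C_*$ such that
\begin{equation}\label{eq:level}
(F_y)_{y\in X}\text{ is balanced at level $L$ with uniform constants, and }
\frac{h_\ve}{L}\le C_*(T-\theta m_\ve).
\end{equation}

\noindent\textbf{Step 1. The level in case (I).}
Take $L=\ve^{-N}$. Distinct points $y,z\in X$ satisfy $L\le2^N|y-z|^{-N}$, so \eqref{H}
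implies \eqref{eq:balanced}. Moreover,
$h_\ve/L\le\|\vr\|_\infty e(t)\le\delta^{-1}\|\vr\|_\infty(T-m_\ve)$.

\smallskip\noindent\textbf{Step 2. The level in case (II).}
Choose $r_0<1$ with $\int_{\{|z|>r_0\}}\vr\le\delta/2$. Both $\{u>t\}$ and its
complement meet $B(x,r_0\ve)$ in measure at least $\delta\ve^N/(2\|\vr\|_\infty)$. By
the relative isoperimetric inequality, the perimeter of $\{u>t\}$ in this ball is at
least a constant times $\ve^{N-1}$. Since $\vr$ has a positive minimum on
$\overline B(0,r_0)$, there is a constant $\mu\in(0,1)$ with
\begin{equation}\label{eq:iso}
\int\vr_\ve(x-y)|\nabla u(y)|\dd\sigma_t(y)\ge3\mu/\ve .
\end{equation}
Let $\omega=1/(\ve T)$. Then $\omega\le1/(\delta\ve)$ and
$|\bar\xi|\le\|\nabla\vr\|_{L^1}\omega$. If $\mu\omega\le R$, then $\bar\xi$ is bounded
by a constant, and \eqref{eq:goal} follows from~\eqref{S}. So assume $\mu\omega>R$, and
take
\[
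L:=\omega\ve^{1-N}=\ve^{-N}/T\ge1 .
\]
With $\Lambda=1+\|\vr\|_\infty\|e\|_\infty$ we have $h_\ve\le\Lambda\ve^{-N}$. Therefore
$h_\ve/L\le\Lambda T\le\frac{\Lambda}{1-\theta}(T-\theta m_\ve)$.

It remains to check the balance. The points where $|\nabla u|\le\mu\omega$ contribute at
most $\mu\omega m_\ve\le\mu/\ve$ to the integral in~\eqref{eq:iso}. They include
$\sigma_t$-almost all points outside $\Omega$. The points of $\Omega$ where
$h>\Lambda\mu^{-1}\ve^{1-N}|\nabla u|$ contribute at most
$\mu\Lambda^{-1}\ve^{N-1}h_\ve\le\mu/\ve$. Hence there is $y_0\in X$ with
\[
|\nabla u(y_0)|>\mu\omega,\qquad h(y_0)\le\Lambda\mu^{-1}\ve^{1-N}|\nabla u(y_0)| .
\]
Let $\zeta=\mu\omega\nabla u(y_0)/|\nabla u(y_0)|$. By~\eqref{eq:scale},
$F(y_0,\zeta)\le\Lambda L+K\le(\Lambda+K)L$. For distinct $y,z\in X$ we also have
\[
|\zeta|\le\frac{2/\delta}{|y-z|},\qquad
L\le\frac{2^{N-1}}{\mu}\,\frac{|\zeta|}{|y-z|^{N-1}} .
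\]
A first application of \eqref{Hs}, with $\xi=\zeta$ at the point $y_0$, gives
$F(z,\zeta)\le CL$ for every $z\in X$. A second application, with this $\zeta$ and an
arbitrary $\xi$, gives \eqref{eq:balanced}. This proves~\eqref{eq:level}.

\smallskip\noindent\textbf{Step 3. Integration by parts.}
Let $b_0\in\partial F_x(\bar\xi)$ and $c:=b_0\cdot\bar\xi-F_x(\bar\xi)+K$. Then
\[
b_0\cdot\xi\le c+F_x(\xi)-K\qquad\text{for all }\xi\in\rn .
\]
Since $F_x\le K$ on $\overline B(0,4R)$, we get $c\ge0$ and $|b_0|\le c/(4R)$. Apply
Proposition~\ref{prop:selection} with $\eta=(C_*+D/\delta)^{-1}$ to obtain $A$ and $b$.

For $\sigma_t$-a.e.\ $y\in B(x,\ve)\cap\Omega$, inequality~\eqref{eq:minorant} with
$\xi=\nabla u(y)/\theta$ gives
\[
b(y)\cdot\nabla u(y)\le\theta c+(\eta c/L+A)h(y).
\]
For $\sigma_t$-a.e.\ $y\in B(x,\ve)\setminus\Omega$, using $\ve R\le1/4$ and
$\theta\ge1/2$,
\[
b(y)\cdot\nabla u(y)\le R\big(|b_0|+\ve(c+A)\big)\le\theta c+A .
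\]
The field $\Phi(y)=\vr_\ve(x-y)(b_0-b(y))$ satisfies $\int|\dive\Phi|\le D\Lip b$,
because $b(x)=b_0$. So \eqref{eq:gradv} and \eqref{eq:GG} yield
\begin{align*}
b_0\cdot\nabla_xv_\ve
&=\int\vr_\ve(x-y)\,b(y)\cdot\nabla u(y)\dd\sigma_t(y)+\int\Phi\cdot\nabla u\dd\sigma_t\\
&\le(\theta c+A)m_\ve+(\eta c/L+A)h_\ve+D(\eta c+A).
\end{align*}
By the definition of $c$ we have $TF_x(\bar\xi)=b_0\cdot\nabla_xv_\ve-cT+KT$. Thus
\[
TF_x(\bar\xi)\le c\Big[\eta\Big(\frac{h_\ve}{L}+D\Big)-(T-\theta m_\ve)\Big]
+Ah_\ve+(A+K)T+DA .
\]
The bracket is non-positive by \eqref{eq:level}, the inequality
$T-\theta m_\ve\ge\delta$, and the choice of $\eta$. Finally $DA\le DAT/\delta$, and
\eqref{eq:goal} follows.
\end{proof}

\section{Approximation between two barriers}\label{sec:barriers}

\subsection{Level sets of the mollified hypograph}

Fix $s_0>0$ with $2s_0<\min(c_1,1/4)$. Let $J=(s_0,2s_0)$ and $I=[-M-1,M+1]$. Following
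\cite[Section~5.3]{BBCLM}, define for $t\in I$
\[
\alpha(t):=\int_t^{M+1}(1+e(t'))\dd t',\qquad V(x,t):=v_\ve(x,t)+\delta\alpha(t),
\]
where $\delta>0$ is chosen so that $\delta\alpha\le s_0/2$ on $I$. In particular
$\delta\le s_0/2$. The function $V(x,\cdot)$ is right-continuous and strictly
decreasing. It is at least $1$ for $t<-M$ and at most $s_0/2$ for $t\ge M$. Hence
\[
W(x,s):=\min\{t\in I:\ V(x,t)\le s\},\qquad(x,s)\in\rn\times J,
\]
is well defined, and
\begin{equation}\label{eq:Wbasic}
|W|\le M,\qquad v_\ve(x,W(x,s))\le2s_0\le1/4 .
\end{equation}
Let $\ell=\|\nabla\vr\|_{L^1}/\ve$. The function $V$ is $\ell$-Lipschitz in $x$, and
$V(x,t')\le V(x,t)-\delta(t'-t)$ for $t'>t$. It follows that
\[
|W(x,s)-W(x',s')|\le\delta^{-1}\big(\ell|x-x'|+|s-s'|\big)
\]
and that, for small $z\in\rn$,
\begin{equation}\label{eq:sandwich}
W(x,s+\ell|z|)\le W(x+z,s)\le W(x,s-\ell|z|).
\end{equation}

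\begin{lemma}\label{lem:W}
Let $\ve<\ve_0$. For a.e.\ $(x,s)\in\Omega\times J$ such that $|\nabla_xW(x,s)|>R+1$,
\[
F(x,W,\nabla_xW)\le\mathsf C_\delta\,h_\ve(x,W)\,|\partial_sW| .
\]
\end{lemma}

\begin{proof}
Fix $x\in\Omega\setminus Z$ such that $W$ is differentiable at $(x,s)$ for a.e.\ $s$.
Almost every $x$ has this property. By~\eqref{eq:coarea},
\[
v_\ve(x,t)=\int_t^\infty m_\ve(x,t')\dd t'
+\int_{\{u>t,\ \nabla u=0\}}\vr_\ve(x-y)\dd y,
\]
and the last term is non-increasing in $t$. So there is a null set $S_x\subset[-M,M]$
outside which $t$ is regular and
\begin{equation}\label{eq:dtV}
-\partial_tV(x,t)\ge m_\ve(x,t)+\delta(1+e(t)).
\end{equation}

Let $(x,s)$ be a point of differentiability with $|\nabla_xW|>R+1$, and let $t=W(x,s)$.
By~\eqref{eq:sandwich}, $\partial_sW(x,s)\ne0$. Since $\partial_sW(x,\cdot)=0$ a.e.\ on
$\{W(x,\cdot)\in S_x\}$, we may assume that $t\notin S_x$.

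The function $W(x,\cdot)$ equals $t$ on the interval $J\cap[V(x,t),V(x,t^-)]$, which
contains $s$. As $\partial_sW(x,s)\neq0$, this interval is a point. So $V(x,\cdot)$ is
continuous at $t$ and $V(x,t)=s$. In particular
$v_\ve(x,t)\in[s_0/2,2s_0]\subset[\delta,1-\delta]$.

We have $W(x',V(x',t'))=t'$ whenever $V(x',t')\in J$. Differentiating this identity at
$(x,t)$, separately in $t'$ and in $x'$, we obtain
\[
T:=-\partial_tV(x,t)=\frac1{|\partial_sW(x,s)|},\qquad
\nabla_xW(x,s)=\frac{\nabla_xv_\ve(x,t)}{T}.
\]
By~\eqref{eq:dtV}, Proposition~\ref{prop:jensen} applies and gives the assertion.
\end{proof}

The next lemma says that $W(\cdot,s)$ lies above $u$ on most of $\Omega$.

\begin{lemma}\label{lem:rank}
There is $c_2$, depending only on $\Omega$ and $\vr$, such that
$|\{x\in\Omega:W(x,s)<u(x)\}|\le c_2s_0$ for all $s\in J$ and $\ve<\ve_0$.
\end{lemma}

\begin{proof}
Let $S$ be this set. Tile $\rn$ by cubes $Q$ of diameter $\ve/2$. There is
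$c=c(\vr)>0$ with $\vr_\ve(x-y)\ge c/|Q|$ for $x,y\in Q$. For $x\in S\cap Q$,
\eqref{eq:Wbasic} gives
\[
|\{y\in Q:u(y)\ge u(x)\}|\le c^{-1}|Q|\,v_\ve(x,W(x,s))\le2s_0|Q|/c .
\]
The pairs $(x,y)$ with $u(y)\ge u(x)$ make up at least half of $(S\cap Q)^2$. Hence
$|S\cap Q|^2\le4s_0|Q|\,|S\cap Q|/c$, that is, $|S\cap Q|\le4s_0|Q|/c$. Now sum over the
cubes that meet $\Omega$.
\end{proof}

\subsection{The upper barrier}

\begin{proposition}\label{prop:barrier}
For every $\tau>0$ there is $\iota>0$ with the following property. If $w$ is Lipschitz
and satisfies~\eqref{eq:w}, then there are Lipschitz functions $u_\ve^+:\rn\to[-M,M]$,
$0<\ve<\ve_0$, such that
\begin{itemize}
\item[\rm(a)] $u^+_\ve\ge\vp$ on $\partial\Omega$, and $v_\ve(x,u^+_\ve(x))\le1/4$ for
all $x$;
\item[\rm(b)] $\limsup_{\ve\to0}u_\ve^+\le u$ a.e.\ in $\Omega$;
\item[\rm(c)] $\displaystyle\limsup_{\ve\to0}
\int_{\Omega\cap\{u^+_\ve<w\}}F(x,u_\ve^+,\nabla u_\ve^+)\dd x\le3\tau$.
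\end{itemize}
\end{proposition}

\begin{proof}
The order of the choices matters. First choose $s_0$ as above with $Kc_2s_0\le\tau$;
recall that $K$ does not depend on $s_0$ or $\delta$. Then fix $\delta$, and with it
$\mathsf C_\delta$. Finally choose $\iota\le\tau/K$ such that
\begin{equation}\label{eq:iota}
\frac{\mathsf C_\delta}{s_0}\int_{S\cap\{\nabla u\ne0\}}h\dd y\le\tau
\qquad\text{whenever }S\subset\Omega,\ |S|<\iota .
\end{equation}
We shall take $u^+_\ve=W(\cdot,s_\ve)$ for a suitable $s_\ve\in J$.

\smallskip\noindent\textbf{Step 1. Properties (a) and (b) hold for any $s_\ve$.}
If $x\in\partial\Omega$ and $t<\vp(x)$, then $V(x,t)\ge c_1>2s_0$
by~\eqref{eq:boundary}. So $W(x,s)\ge\vp(x)$, which with \eqref{eq:Wbasic} gives (a).
If $x$ is a Lebesgue point of $u$ and $t\in I$, $t>u(x)$, then $v_\ve(x,t)\to0$. Hence
$V(x,t)\le s_0$ for small $\ve$, and so $W(x,s)\le t$ for all $s\in J$. This gives (b).

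\smallskip\noindent\textbf{Step 2. Small gradients.}
By Lemma~\ref{lem:rank} and~\eqref{eq:w}, the set $\Omega\cap\{W(\cdot,s)<w\}$ has
measure at most $c_2s_0+\iota$. On the part of it where $|\nabla_xW|\le R+1$, the
integrand in (c) is at most $K$. This part contributes at most $2\tau$.

\smallskip\noindent\textbf{Step 3. Large gradients.}
Let $\mathcal I_\ve(s)$ be the integral of $F(x,W,\nabla_xW)$ over the remaining part.
For fixed $x$, we use Lemma~\ref{lem:W}, the monotone change of variable $t=W(x,s)$,
\eqref{eq:Wbasic}, and then \eqref{eq:coarea}. After integration in $x$ this gives
\begin{align*}
\int_J\mathcal I_\ve(s)\dd s
&\le\mathsf C_\delta\int_\Omega\int_{\{t<w(x),\ v_\ve(x,t)\le1/4\}}h_\ve(x,t)\dd t\dd x\\
&\le\mathsf C_\delta\int_{\Omega\cap\{\nabla u\ne0\}}h(y)\chi_\ve(y)\dd y,
\end{align*}
where $\chi_\ve(y)\in[0,1]$ is the integral of $\vr(z)$ over the set of $z$ such that
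\begin{equation}\label{eq:two}
u(y)<w(y+\ve z)\qquad\text{and}\qquad v_\ve(y+\ve z,u(y))\le1/4 .
\end{equation}

At a.e.\ $y\in\Omega\cap\{w=u\}\cap\{\nabla u\ne0\}$, the function $w$ is
differentiable, $u$ is approximately differentiable, and
$\nabla w(y)=\nabla u(y)=:\zeta\neq0$. If $\zeta\cdot z<0$, the first inequality
in~\eqref{eq:two} fails for small $\ve$. If $\zeta\cdot z>0$, the second one fails for
small $\ve$, because $\vr$ is even and
\[
v_\ve(y+\ve z,u(y))=\int_{\{z':\,u(y+\ve z')>u(y)\}}\vr(z-z')\dd z'
\longrightarrow\int_{\{\zeta\cdot z'>0\}}\vr(z-z')\dd z'\ge\frac12 .
\]
Hence $\chi_\ve(y)\to0$ at these points. By dominated convergence and~\eqref{eq:iota}
with $S=\Omega\cap\{w\ne u\}$,
\[
\limsup_{\ve\to0}\frac1{s_0}\int_J\mathcal I_\ve(s)\dd s\le\tau .
\]
Choose $s_\ve\in J$ at which $\mathcal I_\ve$ does not exceed its mean. Together with
Step~2, this proves (c).
\end{proof}

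\subsection{Completion of the proof in the reduced setting}\label{ssec:clamp}

\begin{proof}[Proof of Proposition~\ref{prop:reduced}]
Let $\tau>0$. The data $-u$, $-\vp$, $f(x,-t,-\xi)$ also satisfy (I) or (II). Apply
Proposition~\ref{prop:barrier} to both sets of data, with $w$ and $-w$, where $w$
satisfies \eqref{eq:w} for the smaller of the two values of $\iota$. We obtain
$u^+_\ve$ and, after a change of sign, a lower barrier $u^-_\ve$ with the symmetric
properties.

We check that $u^-_\ve\le u^+_\ve$. The lower barrier is built on the extension
$\underline u\le u$ obtained by reversing the sign of the last term
in~\eqref{eq:extension}. By (a), each of the sets $\{u>u^+_\ve(x)\}$ and
$\{\underline u<u^-_\ve(x)\}$ has mass at most $1/4$ for the probability measure
$\vr_\ve(x-y)\dd y$. If $u^+_\ve(x)<u^-_\ve(x)$, these two sets would cover $\rn$, which
is impossible.

Define
\[
u_\ve:=\min\big(u^+_\ve,\max(w,u^-_\ve)\big).
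\]
This function is Lipschitz and bounded independently of $\tau$ and $\ve$. It equals
$\vp$ on $\partial\Omega$, since $u^-_\ve\le\vp=w\le u^+_\ve$ there. With all sets taken
inside $\Omega$,
\begin{align*}
\int_{\{u_\ve\ne u\}}F(x,u_\ve,\nabla u_\ve)
\le{}&\int_{\{u^+_\ve<w\}}F(x,u^+_\ve,\nabla u^+_\ve)
+\int_{\{u^-_\ve>w\}}F(x,u^-_\ve,\nabla u^-_\ve)\\
&+\int_{\{u^-_\ve\le w\le u^+_\ve,\ w\ne u\}}F(x,w,\nabla w).
\end{align*}
In the last term the integrand is bounded, and by (b) the indicator function of the
domain tends to $0$ a.e. So the upper limit of the left-hand side as $\ve\to0$ is at
most $6\tau$. Since $\tau$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}\label{ssec:main}

\noindent\textbf{Step 1. Bounded functions.}
Let $u\in\cE$ be bounded. Since $F\le G$, we are in case~(I). Let $(u_n)$ be given by
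Proposition~\ref{prop:reduced}. Each function $F(\cdot,u_n,\nabla u_n)$ is bounded, so
there are open sets $U_n$ with $\{u_n\ne u\}\subset U_n\subset\Omega$ and
$\int_{U_n}F(x,u_n,\nabla u_n)\to0$. The $u_n$ are uniformly bounded. Hence
Lemma~\ref{lem:relax} provides $\hat u_n\in W^{1,\infty}_\vp(\Omega)$, equal to $u_n$
outside $U_n$, such that $\int_{U_n}G(x,\hat u_n,\nabla\hat u_n)\to0$. As
$\{\hat u_n\ne u\}\subset U_n$, this gives~\eqref{eq:lusin}.

\smallskip\noindent\textbf{Step 2. Truncation.}
Let $u\in\cE$. Choose $t_n^+,t_n^-\to+\infty$ realizing the two lower limits
in~\eqref{eq:tail}, and put $z_n=\max(-t^-_n,\min(u,t^+_n))$. For large $n$, $z_n$ is a
bounded element of $\cE$, and $\int_{\{z_n\ne u\}}G(x,z_n,\nabla z_n)\to0$. For any
Lipschitz function $w$,
\[
\int_{\{w\ne u\}}G(x,w,\nabla w)
\le\int_{\{w\ne z_n\}}G(x,w,\nabla w)+\int_{\{z_n\ne u\}}G(x,z_n,\nabla z_n).
\]
Applying Step~1 to each $z_n$ completes the proof. \qed

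\subsection{Proofs of Theorems~\ref{th:convex}, \ref{th:auto} and~\ref{th:sharp}}

Theorem~\ref{th:convex} follows from Theorem~\ref{th:main} and
Proposition~\ref{prop:compare}. Theorem~\ref{th:auto} follows from
Theorem~\ref{th:main}, since \eqref{H} then holds with $C_k=1$.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Condition~\eqref{eq:tail} holds because $f(\cdot,0)$ is bounded. By the two steps of
Section~\ref{ssec:main}, it suffices to prove the conclusion of
Proposition~\ref{prop:reduced} for a bounded $u$ with
$h_0:=F(\cdot,\nabla u)\in L^1(\Omega)$. We keep $M$, $K$ and $\sigma_t$ from
Section~\ref{ssec:reduced}.

\smallskip\noindent\textbf{Step 1. Flattening.}
Let $e_0$ be a Borel representative of the integrable function
$t\mapsto\int_\Omega h_0\dd\sigma_t$. For $j\ge2$ put
\[
\theta_j=1-\frac1j,\qquad
\Theta_j(t)=\theta_j\int_0^t\one_{\{e_0\le j\}}(t')\dd t',\qquad z_j=\Theta_j\circ u .
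\]
On $[-M,M]$ we have $|\Theta_j(t)-t|\le\lambda_j:=M/j+|\{e_0>j\}|$, and $\lambda_j\to0$.
Also $\nabla z_j=\theta_j\one_{\{e_0(u)\le j\}}\nabla u$ a.e. For a Borel set
$S\subset\R$, \eqref{eq:coarea} gives
\begin{align*}
\int_{\Omega\cap\{z_j\in S,\ \nabla z_j\ne0\}}F(x,\nabla z_j/\theta_j)\dd x
&=\int_{\{e_0\le j\}}\one_S(\Theta_j(t))\,e_0(t)\dd t\\
&\le2j\int_\R\one_S(\Theta_j(t))\,\Theta_j'(t)\dd t\le2j|S| .
\end{align*}
So the function $e$ associated with $z_j$ and $\theta_j$ is at most $2j$ a.e. Thus $z_j$,
with boundary datum $\Theta_j\circ\vp$, falls under case~(II).
Proposition~\ref{prop:reduced} yields a Lipschitz function $g_j$ with
\[
g_j=\Theta_j\circ\vp\ \text{ on }\partial\Omega,\qquad
|\{g_j\ne z_j\}|\le\int_{\{g_j\ne z_j\}}F(x,\nabla g_j)\dd x\le1/j .
\]

\noindent\textbf{Step 2. Return to $u$.}
Let $w$ satisfy~\eqref{eq:w} and define
\[
u_j:=\min\big(g_j+\lambda_j,\max(w,g_j-\lambda_j)\big).
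\]
On $\partial\Omega$ we have $|g_j-w|\le\lambda_j$, so $u_j\in W^{1,\infty}_\vp(\Omega)$.
Since $\nabla u_j\in\{\nabla g_j,\nabla w\}$ a.e., the integral of $F(x,\nabla u_j)$ over
$\{g_j\ne z_j\}$ tends to $0$.

On $\{g_j=z_j\}$ we have $|g_j-u|\le\lambda_j$, so there $u_j=u$ wherever $w=u$. At
a.e.\ other point of this set there are two possibilities. Either $u_j=w$, and then
$\nabla u_j=\nabla w$ and $0<|w-u|\le2\lambda_j$; the measure of the set of such points
tends to $0$. Or $\nabla u_j=\nabla z_j$, and then $F(x,\nabla u_j)\le h_0+K$
by~\eqref{eq:scale}. Hence
\[
\limsup_{j\to\infty}\int_{\{u_j\ne u\}}F(x,\nabla u_j)\dd x
\le\int_{\Omega\cap\{w\ne u\}}(h_0+K)\dd x,
\]
and the right-hand side tends to $0$ with $\iota$.

Finally, truncate $u_j$ at $\pm M$. This makes the functions uniformly bounded, preserves
the boundary values, and does not enlarge $\{u_j\ne u\}$. It multiplies the integrand by
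at most $K$, because $F(x,0)\le K$ and $F\ge1$.
\end{proof}

\section*{Appendix}
\appendix

\section{Auxiliary relaxation}

For Carath\'eodory integrands, results of the following kind are
classical~\cite[Chapter~X]{ET}. Averaging over vertical translations lets us do without
continuity in $t$.

\begin{lemma}\label{lem:relax}
Let $f$ satisfy \eqref{S}. Suppose that \eqref{H} holds or that $f$ does not depend on
$t$. For every $M\ge1$ there is $C>0$ with the following property. If $w$ is Lipschitz on
$\Omega$, $|w|\le M$, $U\subset\Omega$ is open and $\tau>0$, then there is a Lipschitz
function $\hat w$, with $\hat w-w$ compactly supported in $U$, such that
\[
\int_UG(x,\hat w,\nabla\hat w)\dd x\le C\int_UF(x,w,\nabla w)\dd x+2\tau .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Vertical translations.}
We claim that
\begin{equation}\label{eq:shift}
\mathcal L:=\limsup_{r\to0^+}\frac1r\int_0^r\int_UF(x,w+s,\nabla w)\dd x\dd s
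\le C\int_UF(x,w,\nabla w)\dd x .
\end{equation}
This is trivial if $f$ does not depend on $t$, so assume~\eqref{H}. Let $X_0$ be a
countable dense subset of $\Omega\setminus Z$. By Lebesgue's theorem there is a null set
$S\subset\R$ such that
\[
\lim_{r\to0^+}\frac1r\int_0^rF(y,t+s,\xi)\dd s=F(y,t,\xi)
\]
for $t\notin S$, $y\in X_0$ and $\xi\in\mathbb Q^N$. This extends to all $\xi\in\rn$,
since the convex functions $F(y,t+s,\cdot)$, $0\le s\le1$, are locally equi-Lipschitz.

Almost every $x$ with $\nabla w(x)\ne0$ satisfies $x\notin Z$ and $w(x)\notin S$. If
$y\in X_0$ is close enough to such an $x$, then \eqref{S} and \eqref{H} show that
$F(x,t,\nabla w(x))$ and $F(y,t,\nabla w(x))$ are within a factor $C_{M+1}$ of each other
for all $|t|\le M+1$. Hence
\[
\limsup_{r\to0^+}\frac1r\int_0^rF(x,w(x)+s,\nabla w(x))\dd s
\le C_{M+1}^2F(x,w(x),\nabla w(x)).
\]
Where $\nabla w=0$, the same bound holds with the constant
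$\sup\{F(x,t,0):x\in\Omega,\ |t|\le M+1\}$, since $F\ge1$. The integrands are bounded, so
Fatou's lemma gives~\eqref{eq:shift}.

\smallskip\noindent\textbf{Step 2. Choice of the oscillations.}
Let $K_w$ bound $G$ for $|t|\le M+1$ and $|\xi|\le\Lip w+1$. Choose a finite union
$U'\Subset U$ of dyadic cubes with $K_w|U\setminus U'|\le\tau$, and
$\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on $U'$. Fix $r\in(0,1)$ such that
$r|\nabla\chi|\le1$ and
\[
\frac1r\int_0^r\int_{U'}F(x,w+s,\nabla w)\dd x\dd s<\mathcal L+\tau .
\]
Each function $g_i(x,s):=G_i(x,w(x)+s,\nabla w(x))$ is bounded on $U'\times(0,r)$.
By~\eqref{eq:dac}, the last inequality remains true with the integrand
$\min_{i\le i_0}g_i$, for some $i_0$.

Divide $U'$ into small dyadic cubes $Q$ and $(0,r)$ into small intervals $P$. As the mesh
tends to $0$, the averages of $g_i$ over the boxes $Q\times P$ converge to $g_i$ in
$L^1$. So for a fine partition we can choose indices $i(Q,P)\le i_0$ with
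\begin{equation}\label{eq:boxes}
\frac1r\sum_{Q,P}\int_P\int_Qg_{i(Q,P)}\dd x\dd s<\mathcal L+\tau .
\end{equation}
Extend each $\psi_i$ periodically, and define for $s\in P$
\[
w_{n,s}(x):=w(x)+s\chi(x)+\sum_Q\one_Q(x)\,2^{-n}\psi_{i(Q,P)}(2^nx).
\]
For large $n$ this function is Lipschitz, and $w_{n,s}-w$ has compact support in $U$.

\smallskip\noindent\textbf{Step 3. The mean energy.}
Fix a box $Q\times P$ and write $\psi=\psi_{i(Q,P)}$. For each $x$, translate the
variable $s$ by $2^{-n}\psi(2^nx)$. Since $G$ is bounded on bounded sets, we obtain
\[
\int_P\int_QG(x,w_{n,s},\nabla w_{n,s})\dd x\dd s
=\int_Q\Psi\big(x,\nabla\psi(2^nx)\big)\dd x+O(2^{-n}),
\]
where $\Psi(x,\zeta):=\int_PG(x,w(x)+s,\nabla w(x)+\zeta)\dd s$. The function $\Psi$ is
Borel, bounded on bounded sets, and upper semicontinuous in $\zeta$.

The bounded sequence $\nabla\psi(2^n\cdot)$ generates the homogeneous Young measure given
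by the distribution of $\nabla\psi$ on $Y$. The lower semicontinuity theorem for Young
measures \cite[Chapter~8]{FL}, applied to the normal integrand $-\Psi$, gives
\[
\limsup_{n\to\infty}\int_Q\Psi\big(x,\nabla\psi(2^nx)\big)\dd x
\le\int_Q\int_Y\Psi(x,\nabla\psi(z))\dd z\dd x=\int_P\int_Qg_{i(Q,P)}\dd x\dd s .
\]
By~\eqref{eq:boxes} there are $n$ and $s$ with
$\int_{U'}G(x,w_{n,s},\nabla w_{n,s})<\mathcal L+\tau$. The integral over
$U\setminus U'$ is at most $\tau$. In view of~\eqref{eq:shift}, $\hat w=w_{n,s}$ has the
required properties.
\end{proof}

\section{Two examples}

\begin{example}[Failure of $(H^{\rm conv})$]\label{ex:fail}
Let $\Omega$ be the unit ball of $\rn$, $N\ge2$. Let $0<\gamma\le1$ and
$p(1+\gamma)\le N$. The Lagrangian
\[
f(x,\xi)=|\xi|^p+\big|\xi_1+\operatorname{sgn}(x_2)|x_2|^\gamma\xi_2\big|^q
\]
is of the form considered in Example~\ref{ex:matrix}. It violates $(H^{\rm conv})$
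whenever $q>p(1+\gamma)$.
\end{example}

\begin{proof}
Let $\ve<1$, $|x|<\ve/4$ and $B=B(x,\ve)$. The points $y^\pm=\pm\frac\ve2e_2$ lie in $B$.
For $\xi^\pm=\ve^{-1}(e_1\mp(\ve/2)^{-\gamma}e_2)$ we have
$f(y^\pm,\xi^\pm)=|\xi^\pm|^p\le C\ve^{-p(1+\gamma)}$. The midpoint of $\xi^+$ and $\xi^-$
is $\xi=e_1/\ve$. Since $f$ is continuous, $(f_B^-)^{**}(\xi)\le C\ve^{-p(1+\gamma)}$. So
the premise of~\eqref{eq:old} holds with $k_2=C+1$. But $f(x,\xi)\ge\ve^{-q}$, and the
conclusion fails for small $\ve$.
\end{proof}

The last example is in the spirit of Mani\`a~\cite{Man}.

\begin{example}[Sharpness for $u$-dependent weights]\label{ex:mania}
Let $p\ge N$, $\vk>0$ and $q>p+\vk p/N$. Put $\beta=1-(N+\vk)/q\in(0,1)$. Write
$x=(x',x_N)$, and let $\Omega=\{|x|<1,\ x_N>0\}$, $\vp(x)=x_N$ and
\[
a(x,t)=\big(x_N-|x'|-(2|t|)^{1/\beta}\big)_+^\vk .
\]
Then $a$ is bounded and continuous, and $a(x,t)\le C(a(y,t)+|x-y|^\vk)$. For
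$f=|\xi|^p+\lambda a(x,t)|\xi|^q$ with $\lambda$ large,
\[
\inf_{W^{1,p}_\vp(\Omega)}E_\Omega<\inf_{W^{1,\infty}_\vp(\Omega)}E_\Omega .
\]
\end{example}

\begin{proof}
The inequality for $a$ holds because $a^{1/\vk}$ is Lipschitz in $x$. Since
$p(1-\beta)<N$, the function $u=x_N|x|^{\beta-1}$ belongs to $W^{1,p}_\vp(\Omega)$. Where
$x_N>|x'|$ we have $|x|\le2x_N$, hence $2u\ge x_N^\beta$. Thus $a(x,u(x))\equiv0$, and
$E_\Omega(u)$ is finite and independent of $\lambda$. It remains to bound
$\int_\Omega a(x,v)|\nabla v|^q$ below by a positive constant, uniformly in
$v\in W^{1,\infty}_\vp(\Omega)$.

Let $B\subset\overline\Omega$ be the closed ball with centre $\frac78e_N$ and radius
$\frac18$. It contains $e_N$, and $x_N-|x'|\ge5/8$ on $B$. The function
$\mu(r)=r^{-\beta}\max_{rB}|v|$ is continuous on $(0,1]$ and $\mu(1)\ge1$. Also
$\mu(r)\to0$ as $r\to0$, because $v$ is Lipschitz and $v(0)=0$. Let $r$ be the smallest
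number with $\mu(r)=1/4$.

On $rB$ we have $(2|v|)^{1/\beta}\le r/2$, so $a(x,v(x))\ge(r/8)^\vk$. The centre of $rB$
belongs to $\frac{7r}8B$, so $|v|\le\frac14(\frac{7r}8)^\beta$ at this point. Hence the
oscillation of $v$ on $rB$ is at least $\frac14(1-(7/8)^\beta)r^\beta$. Since $q>N$,
Morrey's inequality gives
\[
\int_{rB}a(x,v)|\nabla v|^q\dd x\ge c\,r^{\vk+N-q(1-\beta)}=c,
\]
with $c>0$ independent of $v$.
\end{proof}

\end{document}
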